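\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\HG}{\mathcal{H}(G)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\PGO}{\mathrm{PGO}}
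\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Torsors invisible to homotopy modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torsor under a linear algebraic group has a class in the zeroth stable $\A^1$-homotopy sheaf of a classifying variety, and this class is the universal invariant with values in a homotopy module. Over a field of characteristic zero we prove that the class of an $E_8$-torsor is trivial if and only if the Rost invariant vanishes and the Killing form is that of the split group. Thus these two invariants cut out the common zero locus of all the normalized cohomological and Witt invariants of $E_8$, in all degrees. We also list the split simple groups that have a nontrivial torsor with trivial class. It follows that Semenov's invariant does not extend to all $E_8$-torsors, and that for $n\geqslant 3$ the invariant $e_n$ of quadratic forms does not extend to algebras with involution.
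\end{abstract}
\maketitle

\section{Introduction}

Homotopy modules form the heart of the homotopy $t$-structure on $\SH(k)$ \cite[Section~5.2]{Morelintro}. Ananyevskiy and Neshitov \cite{AN} showed that they carry Milnor--Witt transfers and described the homotopy sheaf $\pi_0(\Sigma^\infty_{\PP^1}X_+)_0$ of a smooth variety $X$ in terms of Milnor--Witt correspondences. In this paper we ask how much this sheaf remembers about the rational points of $X$ when $X$ is a classifying variety of an algebraic group $G$.

In this case the question is a classical one in a different language. Galois cohomology, Milnor K-theory, Rost's cycle modules and Witt groups are all homotopy modules. So the class $[\xi]$ of a $G$-torsor $\xi$ in the above sheaf determines every cohomological or Witt invariant of $\xi$ in the sense of Serre \cite{GMS}. We call $\xi$ \emph{stably trivial} if it has the same class as the trivial torsor. No characteristic class with values in a motivic spectrum distinguishes such a torsor from the trivial one. The most interesting group here is $E_8$, for which no list of invariants is known. We find the stably trivial torsors without such a list.

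\begin{thm}[{Theorem~\ref{thm:e8}}]\label{intro:e8}
An $E_8$-torsor $\xi$ over a field of characteristic zero is stably trivial if and only if its Rost invariant vanishes and the Killing form of the twisted Lie algebra is isometric to the Killing form of the split one.
\end{thm}

\noindent The second condition is needed for the compact real form. It is redundant if $-1$ is a sum of four squares, so over such fields every normalized invariant of $E_8$ vanishes on the kernel of the Rost invariant. This kernel is nontrivial in general. We determine all the split simple groups for which invariants fail in this way.

\begin{thm}[{Theorem~\ref{thm:list}}]\label{intro:list}
A split simple group over a field of characteristic zero has a nontrivial stably trivial torsor over some field extension if and only if it is one of
\[
\PGO^+_{2n}\ (n\geqslant 4),\qquad \HSpin_{4n}\ (n\geqslant 3),\qquad E_6^{ad},\qquad E_7^{ad},\qquad E_8.
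\]
\end{thm}

Semenov \cite{Se} constructed an invariant $u(\xi)\in H^5(F,\Z/2)$ of $E_8$-torsors with trivial Rost invariant; it vanishes if and only if $\xi$ is split by an extension of odd degree. Recall also the invariants $e_n\colon I^n(F)\to H^n(F,\Z/2)$ of quadratic forms.

\begin{cor}[{Corollaries~\ref{cor:semenov} and~\ref{cor:en}}]
The invariant $u$ is not the restriction of a cohomological invariant of $E_8$. For $N\geqslant 2^n$ the invariant $e_n$ is not induced by a cohomological invariant of $\PGO_N^+$ if $n\geqslant 3$, nor by one of $\HSpin_N$ if $n\geqslant 4$.
\end{cor}

The closest earlier results concern Galois cohomology in degree three. Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{BPQ} showed that $e_3$ does not extend to algebras with involution. The degree three invariants of the split simple groups that are not simply connected were computed in \cite{Me,BR}. The case of $e_3$ above is therefore not new; the point of our theorems is that they treat all degrees and all coefficients at once. The failure of $\PP^1$-stabilization to detect $\A^1$-connectedness is the subject of \cite{SC}.

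The five-parameter family of $E_8$-torsors used below and its Killing form are well known and go back to Tits, Jacobson and Serre; see \cite{Ga2,GS}. From the literature we take the bounds on the splitting fields of $E_8$-torsors (Theorem~\ref{thm:known}) and the triviality of the kernel of the Rost invariant for the other exceptional groups \cite{Ga1}. We do not determine the whole group of invariants of $E_8$, and we describe only the fiber of $\xi\mapsto[\xi]$ over the trivial class.

The method is to put a family of torsors on the diagonal of a family with more parameters. The class of the larger family is controlled by a single Milnor--Witt symbol, and the relation $[a][a]=[-1][a]$ degenerates this symbol on the diagonal.

In section~\ref{s:class} we define the class of a torsor and use transfers to reduce its vanishing to a question at each prime. In section~\ref{s:tori} we collect what is needed about families over split tori and about the Rost invariant. In section~\ref{s:family} we compute the class and the Killing form of the five-parameter family. In section~\ref{s:e8} we reduce the general case to this family and prove Theorem~\ref{intro:e8}. In section~\ref{s:central} we apply the same method to twists by central elements and prove Theorem~\ref{intro:list}.

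The following notation is fixed.
\vspace{0.05in}

\begin{tabular}{l|l}
$k$, $F$ & a field of characteristic zero and a field extension of $k$\\
$\Sm_k$ & the category of smooth $k$-schemes\\
$M(F)$ & the value of a sheaf $M$ on $F$, defined by passing to the colimit\\
$\Pf{a_1,\ldots,a_n}$ & the Pfister form $\langle 1,-a_1\rangle\otimes\cdots\otimes\langle 1,-a_n\rangle$\\
$W(F)$, $I^n(F)$ & the Witt ring and the powers of its fundamental ideal\\
$\rho$, $h$ & the elements $[-1]$ and $1+\langle -1\rangle$ of $\KMW_*$\\
$\SO_N,\Spin_N,E_8,\ldots$ & the split groups\\
simple & absolutely almost simple
\end{tabular}

\section{The stable class of a torsor}\label{s:class}

\begin{dfn}
A homotopy module is a $\Z$-graded strictly homotopy invariant Nisnevich sheaf $M_*$ on $\Sm_k$ with isomorphisms $M_{i}\cong (M_{i+1})_{-1}$. An \emph{invariant} of a linear algebraic group $G$ with values in $M_*$ is a morphism of presheaves $H^1_{\text{\'et}}(-,G)\to M_0$ on $\Sm_k$. It is normalized if it vanishes on the trivial torsor. Shifting the grading, one obtains invariants with values in any $M_i$.
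\end{dfn}

\begin{dfn}
Choose an embedding $G\subset \SL_N$ and put
\[
X=\SL_N/G,\qquad \HG_*=\pi_0(\Sigma^\infty_{\PP^1}X_+)_*.
\]
By \cite[Theorem~1.1]{AN} and the comment following it, $\HG_0$ is the zeroth homology sheaf of the MW-motivic complex of $X$.
\end{dfn}

The next lemma is a version of Totaro's description of invariants \cite[Appendix~C]{GMS}.

\begin{lem}\label{lem:universal}
There is an invariant $P\mapsto [P]$ with values in $\HG_*$ such that every invariant with values in $M_*$ is its composition with a unique morphism $\HG_*\to M_*$. In particular, $\HG_*$ is independent of the embedding and functorial in $G$.
\end{lem}
\begin{proof}
Let $P$ be a $G$-torsor over $S\in\Sm_k$. The induced $\SL_N$-torsor is Zariski locally trivial. A trivialization over an open subset $U$ gives a morphism $f\colon U\to X$ such that $P|_U$ is the pullback of the torsor $\SL_N\to X$. Another trivialization replaces $f$ by $gf$ with $g\in\SL_N(U)$. Locally $g$ is a product of elementary matrices, so $f$ and $gf$ are locally $\A^1$-homotopic. Hence the classes of the morphisms $f$ glue to a section $[P]\in\HG_0(S)$, natural in $S$.

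The same local description shows that an invariant is determined by its value on $\SL_N\to X$. It remains to note that $\operatorname{Hom}(\HG_*,M_*)=M_0(X)$, since $\Sigma^\infty_{\PP^1}X_+$ is connective for the homotopy $t$-structure.
\end{proof}

\begin{dfn}
For $\xi\in H^1(F,G)$ put $z(\xi)=[\xi]-[G]\in\HG_0(F)$, where $[G]$ is the class of the trivial torsor. We say that $\xi$ is \emph{stably trivial} if $z(\xi)=0$.
\end{dfn}

\begin{rem}\label{rem:examples}
We have $\HG_0(F)=\operatorname{Hom}_{\SH(F)}(\mathbf{1},\Sigma^\infty_{\PP^1}(X_F)_+)$. Thus $\xi$ is stably trivial if and only if the corresponding $F$-point of $X$ and the base point define the same morphism in $\SH(F)$. This condition does not involve $k$, so we are free to enlarge $k$ inside $F$.

By Lemma~\ref{lem:universal} every normalized invariant vanishes on stably trivial torsors. We use two kinds of examples.
\begin{enumerate}
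\item Cycle modules, such as $H^*(-,\Z/2)$ and $H^*(-,\Q/\Z(*-1))$, define homotopy modules \cite{De}. Consider a cohomological invariant in the sense of \cite{GMS}. Its value at the generic point of $X$ is unramified and specializes to its value at every other point, so it is an invariant in our sense.
\item The Witt sheaf placed in every degree is the homotopy module $\KMW_*[\eta^{-1}]$. Twisting the quadratic form of an orthogonal representation of $G$ gives an invariant with values in it.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:transfer}
Let $M_*$ be a homotopy module and $x\in M_0(F)$. Suppose that $x$ vanishes over finite extensions $L_1,\ldots,L_r$ of $F$ whose degrees have greatest common divisor $1$. Then $x=0$.
\end{lem}
\begin{proof}
The module $M_*$ has Milnor--Witt transfers (\cite[Theorem~1.3]{AN}; see also \cite[Chapters~4 and~5]{Morel}). The projection formula gives $\Tr_{L_i/F}(y)\cdot x=0$ for all $y\in\GW(L_i)$.

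Some $L_i$ has odd degree $2l+1$. By Scharlau's computation \cite[Chapter~VII, \S2]{Lam} the form $1+lh$ is the transfer of a form of rank one over $L_i$. So $(1+lh)x=0$, and $\eta h=0$ yields $\eta x=0$. Since $\langle a\rangle=1+\eta[a]$, every element of $\GW(F)$ acts on $x$ through its rank. Taking $y=1$ we get $[L_i:F]\,x=0$ for all $i$, whence the claim.
\end{proof}

\section{Families over split tori and the Rost invariant}\label{s:tori}

\begin{rem}\label{rem:kmw}
Every homotopy module is a module over $\KMW_*$. The following relations hold in $\KMW_*(F)$ \cite[Section~3.1]{Morel}:
\[
[1]=0,\qquad [a][b]=-\langle-1\rangle[b][a],\qquad [a][a]=\rho[a],\qquad [a^n]=n_\epsilon[a].
\]
Here $n_\epsilon=\sum_{i=0}^{n-1}\langle(-1)^i\rangle$, so that $2_\epsilon=h$. In particular, symbols commute modulo $h$. Moreover, for $n\geqslant 1$ there is an isomorphism
\begin{equation}\label{eq:morel}
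\KMW_n(F)/h\KMW_n(F)\cong I^n(F),\qquad [a_1]\cdots[a_n]\mapsto\pm\Pf{a_1,\ldots,a_n},
\end{equation}
see \cite{MorelI,GSZ}.
\end{rem}

\begin{lem}\label{lem:symbol}
Let $M_*$ be a homotopy module and $f\in M_0(\Gm^n)$. Suppose that $f$ vanishes at every field-valued point having a coordinate equal to $1$. Then there is a unique $m\in M_{-n}(k)$ such that
\[
f(t_1,\ldots,t_n)=[t_1]\cdots[t_n]\,m
\]
for all $F$ and all $t_i\in F^\times$. If the values of $f$ depend on one of the coordinates only modulo $p$-th powers, then $p_\epsilon m=0$.
\end{lem}
\begin{proof}
Sections of $M_0$ over a smooth connected variety are determined by their generic values, so $f$ vanishes on each subtorus $t_i=1$. Thus $f\in(M_0)_{-n}(k)$. The structure isomorphism $M_{-n}\cong(M_0)_{-n}$ is multiplication by the symbol of the coordinates, which gives the first claim. For the second claim substitute $t_i^p$ for $t_i$. The left-hand side becomes zero and the right-hand side becomes $[t_1]\cdots[t_n]\,p_\epsilon m$. We conclude by uniqueness.
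\end{proof}

\begin{lem}\label{lem:split}
Let $H$ be a split semisimple group over $F$ and $C\subset H$ a central subgroup. Then the map $H^1(F,C)\to H^1(F,H)$ is trivial and the map $H^1(F,H)\to H^1(F,H/C)$ has trivial kernel. In particular, a $\Spin_N$-torsor whose quadratic form is split is trivial.
\end{lem}
\begin{proof}
The subgroup $C$ lies in a split maximal torus. Apply Hilbert's Theorem~90 and the exact cohomology sequence. For the last claim recall that an $\SO_N$-torsor over a field is determined by its quadratic form.
\end{proof}

\begin{rem}\label{rem:rost}
For a simple simply connected group $H$ over $F$ we write
\[
r\colon H^1(F,H)\to H^3(F,\Q/\Z(2))
\]
for the Rost invariant. We use the following standard properties, see \cite[Part~2]{GMS} and \cite[\S31.B]{KMRT}.
\begin{enumerate}
\item Suppose that a homomorphism $H\to H'$ corresponds, over an algebraic closure, to an irreducible subsystem of a simply laced root system. Then it preserves the Rost invariant.
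\item A $\Spin_N$-torsor with $N\geqslant 8$ even and with quadratic form $q$ has Rost invariant $e_3(q)$. The kernel of $e_3$ is $I^4(F)$.
\item Let $J$ be a hermitian form of rank at least $3$ over a quadratic extension of $F$. The set $H^1(F,\SU(J))$ classifies the hermitian forms $J'$ with the same rank and determinant as $J$. One has $r(J')=e_3(q_{J'}\perp -q_J)$, where $q_J(v)=J(v,v)$.
\item For a central simple algebra $D$, the class of $\lambda\in F^\times$ in $H^1(F,\SL_1(D))$ has zero Rost invariant if and only if $(\lambda)\cup[D]=0$.
\end{enumerate}
\end{rem}

\section{A family of $E_8$-torsors}\label{s:family}

In this section and the next one $G=E_8$, $\mathfrak{g}$ is its Lie algebra and $T\subset G$ is a split maximal torus. For $\xi\in H^1(F,G)$ we denote by $\kappa(\xi)\in W(F)$ the difference between the Killing forms of the twisted and the split Lie algebras.

\begin{dfn}\label{dfn:roots}
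Realize the root system of $G$ as the set of vectors $\pm \varepsilon_i\pm \varepsilon_j$, $1\leqslant i<j\leqslant 8$, together with the vectors $\frac12\sum\pm \varepsilon_i$ having an odd number of plus signs. The roots $\pm \varepsilon_i\pm \varepsilon_j$ define a homomorphism
\[
\psi\colon\Spin_{16}\to G.
\]
Those with $i,j\leqslant4$ and those with $i,j>4$ define commuting subgroups $H_1,H_2\subset G$ isomorphic to $\Spin_8$. The lattice $D_4\oplus D_4$ has index $4$ in the lattice $E_8$, so the center of $H_1H_2$ has order $4$. Hence $H_1$ and $H_2$ have the same center $Z\cong\mu_2^2$ in $G$.

The decomposition of $\mathfrak g$ under $Z$ is
\begin{equation}\label{eq:decomp}
\mathfrak g=\mathfrak h_1\oplus\mathfrak h_2\oplus\bigoplus_{\chi}V_\chi\otimes V'_\chi .
\end{equation}
Here $\chi$ runs over the three nontrivial characters of $Z$, and $V_\chi$, $V'_\chi$ are the $8$-dimensional orthogonal representations of $H_1$, $H_2$ with central character $\chi$. For each $\chi$ the subalgebra $\mathfrak h_1\oplus\mathfrak h_2\oplus (V_\chi\otimes V'_\chi)$ is split of type $D_8$. Scaling the invariant forms suitably, we obtain a factorization of the product map as
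\[
H_1\times H_2\to\Spin(V_\chi\perp V'_\chi)\xrightarrow{\psi_\chi}G.
\]
One of the three homomorphisms $\psi_\chi$ is $\psi$.
\end{dfn}

\begin{dfn}\label{dfn:family}
Fix the standard subgroup $G_2\subset H_i$, $i=1,2$. As a quadratic space with an action of $G_2$, each of $V_\chi$, $V'_\chi$ is the split octonion algebra with a scalar multiple of its norm. A triple $a=(a_1,a_2,a_3)$ of units defines, through $\mu_2^3\subset G_2$, the octonion algebra with norm $\pi_a=\Pf{a_1,a_2,a_3}$.

For two triples $a,a'$ and $t\in H^1(F,Z)$ consider the image of $(a,a',t)$ under
\[
H^1(F,G_2\times G_2\times Z)\to H^1(F,G).
\]
Regarding $Z$ as a subgroup of $H_1$, we see that this torsor comes via $\psi_\chi$ from a torsor with quadratic form
\begin{equation}\label{eq:form}
c_\chi\,\chi(t)\,\pi_a\perp c'_\chi\,\pi_{a'}
\end{equation}
for some constants $c_\chi,c'_\chi\in k^\times$. Choose two nontrivial characters $\chi_1\neq\chi_2$. Given $\lambda,\mu\in F^\times$, determine $t$ by the equalities of square classes
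\[
\lambda=-c_{\chi_1}c'_{\chi_1}\chi_1(t),\qquad \mu=-c_{\chi_2}c'_{\chi_2}\chi_2(t),
\]
and denote the resulting $G$-torsor by $\xi(a,a',\lambda,\mu)$. These torsors are the fibers of a $G$-torsor over $\Gm^8$, and they depend on each coordinate only modulo squares. Put
\[
\xi(a,\lambda,\mu)=\xi(a,a,\lambda,\mu).
\]
\end{dfn}

\begin{lem}\label{lem:family}
The family has the following properties.
\begin{enumerate}
\item The torsor $\xi(a,\lambda,\mu)$ is trivial if $\lambda=1$ or $\mu=1$.
\item If one of the six coordinates of $(a,a')$ equals $1$, then $\xi(a,a',\lambda,\mu)$ is independent of $\lambda$ and $\mu$.
\item If the quadratic form of $\gamma\in H^1(F,\Spin_{16})$ is similar to a $4$-fold Pfister form, then $\psi(\gamma)=\xi(a,\lambda,\mu)$ for some $a,\lambda,\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $a=a'$ and $\chi=\chi_1$ the form \eqref{eq:form} is similar to $\pi_a\otimes\Pf{\lambda}$. It is hyperbolic for $\lambda=1$, so Lemma~\ref{lem:split} applies. For $\mu=1$ use $\chi_2$.

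(2) Suppose that a coordinate of $a$ equals $1$. Then the first $G_2$-torsor is trivial. Regard $Z$ as a subgroup of $H_1$. The image of $(a,t)$ in $H^1(F,H_1)$ is trivial by Lemma~\ref{lem:split}, so the class in $H^1(F,H_1\times H_2)$ does not depend on $t$. If a coordinate of $a'$ equals $1$, regard $Z$ as a subgroup of $H_2$.

(3) Write the form of $\gamma$ as $x\pi_a\perp y\pi_a$. Twisting $(a,a)\in H^1(F,H_1\times H_2)$ by a class from $H^1(F,Z\times Z)$ rescales the two summands of the form independently and arbitrarily. So one of these twists gives a $\Spin_{16}$-torsor with the same form as $\gamma$. The two torsors differ by a twist by the kernel of $\Spin_{16}\to\SO_{16}$, and this kernel lies in the center of $H_1$. Hence $\gamma$ comes from some $(a,a,t_1,t_2)$ with $t_i\in H^1(F,Z)$, and $\psi(\gamma)$ is the image of $(a,a,t_1t_2)$.
\end{proof}

\begin{prop}\label{prop:formula}
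There exist $m\in\HG_{-8}(k)$ with $hm=0$ and $c\in k^\times$ such that for all $F$ and all values of the parameters
\begin{align*}
z(\xi(a,\lambda,\mu))&=\rho^3[a_1][a_2][a_3][\lambda][\mu]\,m,\\
\kappa(\xi(a,\lambda,\mu))&=\langle c\rangle\Pf{-1,-1,-1,a_1,a_2,a_3,\lambda,\mu}.
\end{align*}
\end{prop}
\begin{proof}
For a function $f$ of $\lambda,\mu$ and possibly of other parameters put
\[
\Delta f=f(\lambda,\mu)-f(1,\mu)-f(\lambda,1)+f(1,1).
\]
Consider the section $\Delta z(\xi(a,a',\lambda,\mu))$ of $\HG_0$ over $\Gm^8$. It vanishes for $\lambda=1$ and for $\mu=1$ by the definition of $\Delta$. By Lemma~\ref{lem:family}(2) it also vanishes when a coordinate of $(a,a')$ equals $1$. Lemma~\ref{lem:symbol} yields
\[
\Delta z(\xi(a,a',\lambda,\mu))=[a_1][a_2][a_3][a'_1][a'_2][a'_3][\lambda][\mu]\,m,\qquad hm=0.
\]
Now put $a'=a$. By Lemma~\ref{lem:family}(1) the left-hand side becomes $z(\xi(a,\lambda,\mu))$. On the right-hand side we may permute the symbols, since $hm=0$, and we have $[a_i][a_i]=\rho[a_i]$. This proves the first formula.

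In the same way $\kappa(\xi(a,\lambda,\mu))=\Delta\kappa(\xi(a,\lambda,\mu))$. The decomposition \eqref{eq:decomp} is orthogonal for the Killing form, and on $V_\chi\otimes V'_\chi$ this form is a nonzero multiple of the tensor product form. After twisting, the summands $\mathfrak h_i$ do not depend on $t$, and the summand indexed by $\chi$ is a constant multiple of $\chi(t)\,\pi_a\otimes\pi_a$. For $\chi_1$ it does not depend on $\mu$, and for $\chi_2$ it does not depend on $\lambda$. So $\Delta$ kills all the summands except the one indexed by $\chi_1\chi_2$, which equals $\langle c\lambda\mu\rangle\,\pi_a\otimes\pi_a$ for a constant $c$. The second formula follows from
\[
\Delta\langle\lambda\mu\rangle=\Pf{\lambda,\mu},\qquad \pi_a\otimes\pi_a\cong\Pf{-1,-1,-1}\otimes\pi_a.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:family}
If $\kappa(\xi(a,\lambda,\mu))=0$, then $\xi(a,\lambda,\mu)$ is stably trivial. The assumption holds whenever $-1$ is a sum of four squares in $F$.
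\end{cor}
\begin{proof}
By Proposition~\ref{prop:formula} and \eqref{eq:morel}, the vanishing of $\kappa$ means that the symbol $\rho^3[a_1][a_2][a_3][\lambda][\mu]$ is a multiple of $h$. It then annihilates $m$. If $-1$ is a sum of four squares, the Pfister form $\Pf{-1,-1,-1}$ is isotropic, hence hyperbolic.
\end{proof}

The following fact is known. We include the fixed point argument of Reichstein and Youssin \cite{RY}.

\begin{lem}\label{lem:nontrivial}
If $a_1,a_2,a_3,\lambda,\mu$ are independent variables, then the torsor $\xi(a,\lambda,\mu)$ over $k(a_1,a_2,a_3,\lambda,\mu)$ is not split by any extension of odd degree.
\end{lem}
\begin{proof}
We may assume that $k$ is algebraically closed and pass to the field $K$ of iterated Laurent series in the five variables. The torsor is induced from the group $A=\mu_2^3\times Z$, with $\mu_2^3$ embedded diagonally in $H_1\times H_2$. Let $L/K$ be an extension of odd degree. Over $L$ the $A$-torsor is the spectrum of the field $L'$ obtained by adjoining the square roots of the five variables. The valuation of $K$ extends uniquely to $L'$, with residue field $k$.

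If the $G$-torsor is trivial over $L$, there is an $A$-equivariant morphism from $\Spec L'$ to the variety of Borel subgroups of $G$. By properness it specializes to a $k$-point fixed by $A$. Then $A$ lies in a Borel subgroup, hence in a maximal torus, so $\mathfrak g^A\neq0$. On the other hand $\mathfrak g^Z=\mathfrak h_1\oplus\mathfrak h_2$, and each $\mathfrak h_i$ is the exterior square of the regular representation of $\mu_2^3$. This exterior square has no nonzero invariants, a contradiction.
\end{proof}

\section{Stably trivial $E_8$-torsors}\label{s:e8}

We use the following known results on splitting fields.

\begin{thm}\label{thm:known}
Let $\xi\in H^1(F,E_8)$ and suppose that $r(\xi)=0$. Then
\begin{enumerate}
\item for every odd prime $p$ the torsor $\xi$ is split by a finite extension of degree prime to $p$,
\item the torsor $\xi$ is split by a finite extension of degree not divisible by $4$.
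\end{enumerate}
\end{thm}

\noindent For $p\geqslant7$ the first claim holds for all $E_8$-torsors \cite{To}. For $p=5$ and $p=3$ it is due to Chernousov \cite{Ch1,Ch2}; see also \cite{Ga2}. As to the second claim, the $J$-invariant at $2$ of a torsor with trivial Rost invariant is $(0,0,0,0)$ or $(0,0,0,1)$, see \cite[\S8]{Se} and \cite[\S10]{GPS}. By \cite[\S6]{PSZ}, for a torsor with $J$-invariant $(j_1,\ldots,j_4)$ the $2$-part of the greatest common divisor of the degrees of the splitting fields is at most $2^{j_1+\cdots+j_4}$.

\begin{lem}\label{lem:quadratic}
Let $\xi\in H^1(F,G)$ be split by a quadratic extension $K=F(\sqrt d)$ and suppose that $r(\xi)=0$. Then $\xi=\xi(a,\lambda,\mu)$ for some $a,\lambda,\mu$.
\end{lem}
\begin{proof}
Put $\beta_i=\varepsilon_i-\frac12(\varepsilon_1+\cdots+\varepsilon_8)$. The roots $\pm\beta_i$ and $\varepsilon_i-\varepsilon_j=\beta_i-\beta_j$ form a subsystem of type $A_8$. It defines a homomorphism $\phi\colon\SL_9\to G$, which restricts to an isogeny of degree $3$ from the diagonal torus to $T$. The homomorphisms $\phi$ and $\psi$ agree on the subgroup $\SL_8$ with roots $\varepsilon_i-\varepsilon_j$.

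We first twist these groups. Let $x_1,y_1,\ldots,x_8,y_8$ be the standard hyperbolic basis of the $16$-dimensional space. The vectors $v_i=x_i+(-1)^iy_i$ are orthogonal and $q(v_i)=(-1)^i$. So their product $s=v_1\cdots v_8$ in the Clifford algebra lies in $\Spin_{16}(k)$ and satisfies $s^2=1$. It inverts the maximal torus and acts on $\SL_8$ by
\[
g\mapsto J_8^{-1}\,{}^t\!g^{-1}J_8,\qquad J_8=\operatorname{diag}(1,-1,\ldots,1,-1).
\]
The element $\psi(s)$ inverts $T$. Hence it normalizes $\phi(\SL_9)$ and acts on $\SL_9$ by the same formula with a matrix $J=J_8\oplus(j)$, $j\in k^\times$.

Let $\sigma$ be the cocycle of $\operatorname{Gal}(K/F)$ with value $s$. Twisting by $\sigma$ gives a commutative square
\[
\begin{array}{ccc}
\SU(J_8)&\longrightarrow&{}_\sigma\Spin_{16}\\
\downarrow&&\downarrow\\
\SU(J)&\longrightarrow&{}_\sigma G.
\end{array}
\]
The quadratic form of $\sigma$ is $\langle d,-1\rangle\otimes\langle-1,1,\ldots,-1,1\rangle$, which is hyperbolic. So $\sigma$ is a coboundary by Lemma~\ref{lem:split}, and the twisting bijection $H^1(F,{}_\sigma G)\cong H^1(F,G)$ preserves the Rost invariant.

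Next we show that $\xi$ comes from $H^1(F,\SU(J))$, using a standard argument (cf.\ \cite[Lemma~6.17]{PR}). The variety of Borel subgroups of ${}_\xi G$ is rational over $K$, so its Weil restriction from $K$ to $F$ is rational. Therefore there is a Borel subgroup over $K$ opposite to its Galois conjugate. The intersection of the two is a maximal $F$-torus split by $K$. The Galois involution takes the positive roots of this torus to the negative ones. Since the Dynkin diagram has no automorphisms, the involution acts on the roots by $-1$. As $G=\operatorname{Aut}(G)$, the class $\xi$ is represented by a cocycle of $\operatorname{Gal}(K/F)$ with value in $T(K)\psi(s)$. In other words, it comes from $H^1(F,{}_\sigma T)$. This group is killed by $2$, so the isogeny of degree $3$ from the diagonal torus of $\SU(J)$ is surjective on $H^1$. Thus $\xi$ comes from a hermitian form $J'$ of rank $9$ with the same determinant as $J$.

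By Remark~\ref{rem:rost} we have $q_{J'}\perp-q_J\in I^4(F)$. The hermitian form $J_8$ is hyperbolic, so the quadratic form associated with $J'\perp\langle-j\rangle$ is a $20$-dimensional form in $I^4(F)$. By Hoffmann's theorem \cite{Ho}, an anisotropic form in $I^4(F)$ of dimension less than $24$ has dimension $0$ or $16$. So $J'\perp\langle-j\rangle$ is isotropic and $J'$ represents $j$. Then $J'\cong J'_8\perp\langle j\rangle$, and the class of $J'$ comes from $H^1(F,\SU(J_8))$.

The square above now shows that $\xi=\psi(\gamma)$ for some $\gamma\in H^1(F,\Spin_{16})$. By Remark~\ref{rem:rost} the quadratic form of $\gamma$ lies in $I^4(F)$. It has dimension $16$, so it is similar to a Pfister form by the Arason--Pfister theorem \cite[Chapter~X, \S5]{Lam}. Lemma~\ref{lem:family}(3) gives the claim.
\end{proof}

\begin{thm}\label{thm:e8}
A torsor $\xi\in H^1(F,E_8)$ is stably trivial if and only if $r(\xi)=0$ and $\kappa(\xi)=0$. If $-1$ is a sum of four squares in $F$, then $\xi$ is stably trivial if and only if $r(\xi)=0$.
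\end{thm}
\begin{proof}
The conditions are necessary by Remark~\ref{rem:examples}. Conversely, suppose that $r(\xi)=0$, and that either $\kappa(\xi)=0$ or $-1$ is a sum of four squares. By Lemma~\ref{lem:transfer} it is sufficient to find, for every prime $p$, a finite extension of degree prime to $p$ over which $z(\xi)$ vanishes. For odd $p$ it is given by Theorem~\ref{thm:known}(1).

For $p=2$ take a splitting field $L$ of degree not divisible by $4$. Let $F'$ be the fixed field of a Sylow $2$-subgroup in a Galois closure of $L/F$. Then $[F':F]$ is odd, and $L\otimes_FF'$ is a product of fields whose degrees over $F'$ are powers of $2$. One of these degrees is at most $2$. So $\xi_{F'}$ is either trivial or, by Lemma~\ref{lem:quadratic}, a member of the family $\xi(a,\lambda,\mu)$. Corollary~\ref{cor:family} yields $z(\xi_{F'})=0$.
\end{proof}

\begin{cor}\label{cor:semenov}
Over any $k$, no cohomological invariant of $E_8$ restricts to Semenov's invariant $u$ on the kernel of the Rost invariant. Over $\Q$ the same holds for $(-1)\cup u$ and for $(-1)^2\cup u$.
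\end{cor}
\begin{proof}
The rule $(a,\lambda,\mu)\mapsto u(\xi(a,\lambda,\mu))$ is well defined, because the form \eqref{eq:form} lies in $I^4$ for $a=a'$. It is a cohomological invariant of $\mu_2^5$ of degree $5$. By Lemma~\ref{lem:family} it vanishes when one of the parameters equals $1$, and by Lemma~\ref{lem:nontrivial} it is nonzero. Serre's description of the invariants of $\mu_2^5$ \cite[Part~1, \S16]{GMS} gives
\[
u(\xi(a,\lambda,\mu))=(a_1)\cup(a_2)\cup(a_3)\cup(\lambda)\cup(\mu),
\]
compare \cite{GS}. Take independent variables over $k(\sqrt{-1})$ for the first claim and over $\Q_2$ for the second one. In both cases $-1$ is a sum of four squares, so the torsor is stably trivial. The classes in question are nonzero, since $(-1)^2\neq0$ over $\Q_2$. Apply Remark~\ref{rem:examples}.
\end{proof}

\section{Central twists and the other simple groups}\label{s:central}

\begin{dfn}\label{dfn:central}
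Let $p$ be a prime and suppose that $k$ contains $\sqrt{-1}$ and a primitive $p$-th root of unity. Let $H=H_1\times\cdots\times H_l$ be a product of split semisimple groups, $C\subset H$ a central subgroup killed by $p$, and $\zeta\in H(k)$ a central element of order $p$. Identify $\langle\zeta\rangle$ with $\mu_p$. For an $H/C$-torsor $P$ and a unit $\lambda$, denote by $\lambda\cdot P$ the twist of $P$ by the $\mu_p$-torsor of $p$-th roots of $\lambda$.

For $P\in H^1(F,H/C)$ we say that $\zeta$ is \emph{negligible} for $P$ if it is congruent modulo $C$ to an element of the product of those $H_i$ whose inner twists by $P$ are split. This condition depends only on the torsor under the adjoint group induced by $P$.
\end{dfn}

\begin{prop}\label{prop:diagonal}
In the notation of Definition~\ref{dfn:central} let $P$ be an $H/C$-torsor over $\Gm^2$. Suppose that $\zeta$ is negligible for the fiber $P(b,b')$ at every field-valued point with $b=1$ or $b'=1$. Then
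\[
[\lambda\cdot P(b,b)]=[P(b,b)]
\]
for all $F$ and all $b,\lambda\in F^\times$.
\end{prop}
\begin{proof}
If $\zeta$ is negligible for a fiber, then the homomorphism from $\mu_p$ to the corresponding twist of $H/C$ factors through the center of a split group. By Lemma~\ref{lem:split} twisting by $\lambda$ does not change that fiber. Lemma~\ref{lem:symbol} therefore gives
\[
[\lambda\cdot P(b,b')]-[P(b,b')]=[b][b'][\lambda]\,m,\qquad pm=0;
\]
here $p_\epsilon=p$ because $-1$ is a square. For $b=b'$ the right-hand side is $\rho[b][\lambda]m$. Since $-1$ is a $p$-th power in $k$, the element $\rho$ is divisible by $p$, whence the claim.
\end{proof}

\begin{prop}\label{prop:pfister}
Suppose that $\sqrt{-1}\in F$. Let $\varphi$ be an anisotropic $n$-fold Pfister form over $F$, and let $q$ be the sum of $\varphi$ and a hyperbolic form, $\dim q=N$.
\begin{enumerate}
\item If $n\geqslant3$, the $\PGO_N^+$-torsor defined by $q$ is nontrivial and stably trivial.
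\item If $n\geqslant4$ and $4\mid N$, there is a $\Spin_N$-torsor with quadratic form $q$ whose image in $H^1(F,\HSpin_N)$ is nontrivial and stably trivial.
\end{enumerate}
\end{prop}
\begin{proof}
The torsors are nontrivial, since the group $\SO(q)$ is not split. We may take $k=F$. Write $\varphi=\theta\otimes\Pf{b_0,\lambda}$ and put $N_1=2^{n-1}$, $N_2=N-N_1$.

(1) Take
\[
H=\SO_{N_1}\times\SO_{N_2},\qquad C=\langle(-1,-1)\rangle,\qquad \zeta=(-1,1).
\]
There is a homomorphism $H/C\to\PGO_N^+$. Let $P$ be induced by the pair of forms with trivial discriminant
\[
\theta\otimes\Pf{b},\qquad \theta\otimes\Pf{b'}\perp(\text{hyperbolic}).
\]
For $b=1$ the first form is hyperbolic. For $b'=1$ the second form is hyperbolic, and $\zeta\equiv(1,-1)$ modulo $C$. So Proposition~\ref{prop:diagonal} applies. The total form of $P(b_0,b_0)$ is hyperbolic and that of $\lambda\cdot P(b_0,b_0)$ is $q$.

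(2) Take $H=\Spin_{N_1}\times\Spin_{N_2}$. Both $N_i$ are divisible by $4$, so the center of $H$ is killed by $2$. Choose central elements $\zeta_i\in\Spin_{N_i}$ over $-1\in\SO_{N_i}$ whose product generates the kernel of $\Spin_N\to\HSpin_N$. Put $C=\langle(\zeta_1,\zeta_2)\rangle$ and $\zeta=(\zeta_1,1)$.

The two torsors from (1) lift to the spinor groups. Indeed, generically the forms lie in $I^3$, and $H^2_{\text{\'et}}(\Gm^2,\mu_2)$ injects into the Brauer group of the function field. At $(b_0,b_0)$ the resulting $\Spin_N$-torsor has a hyperbolic form, so it is trivial by Lemma~\ref{lem:split}. We conclude as in (1).
\end{proof}

\begin{cor}\label{cor:en}
Let $N\geqslant2^n$. For $n\geqslant3$ and $N$ even, no cohomological invariant of $\PGO_N^+$ takes the value $e_n(q)$ on all the torsors defined by forms $q\in I^n$. For $n\geqslant4$ and $4\mid N$ the same holds for $\HSpin_N$ and the torsors induced from $\Spin_N$.
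\end{cor}
\begin{proof}
The invariant $e_n$ is nonzero on the generic $n$-fold Pfister form over $k(\sqrt{-1})$. Apply Proposition~\ref{prop:pfister} and Remark~\ref{rem:examples}.
\end{proof}

\begin{prop}\label{prop:small}
Each of the groups $E_6^{ad}$, $\HSpin_{12}$, $E_7^{ad}$ has a nontrivial stably trivial torsor over some extension of $k$.
\end{prop}
\begin{proof}
Enlarging $k$, we may assume that $k=k_0(a,b_0,\lambda)$ is a rational function field over a field $k_0$ containing the $12$-th roots of unity. First let $G$ be $E_6^{ad}$ or $\HSpin_{12}$, with simply connected cover $\widetilde G$. We use a homomorphism $H=\SL_p^l\to\widetilde G$ given by a root subsystem. Identify the center of $H$ with $\FF_p^l$, let $C_0\subset C\subset\FF_p^l$ be the kernels of the maps to $\widetilde G$ and to $G$, and put $\zeta=(1,0,\ldots,0)$.

For $E_6^{ad}$ take $H=\SL_3^3$, acting on the $27$-dimensional module $M_3\oplus M_3\oplus M_3$ by
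\[
(X_1,X_2,X_3)\mapsto(g_1X_1g_2^{-1},\,g_2X_2g_3^{-1},\,g_3X_3g_1^{-1}).
\]
Then $C_0=\langle(1,1,1)\rangle$ and $C$ consists of the vectors with zero sum. Put
\[
w=(1,0,-1),\qquad w'=(0,1,-1),\qquad \zeta'=(0,1,0).
\]

For $\HSpin_{12}$ take $H=\Spin_4^3=\SL_2^6$. Then $C_0$ is spanned by $(1,1,1,1,0,0)$ and $(0,0,1,1,1,1)$. The element $(1,0,1,0,1,0)$ maps to $-1\in\SO_{12}$. The two half-spin quotients are isomorphic, so we may assume that this element and $C_0$ span $C$. Put
\[
w=(1,0,1,0,1,0),\qquad w'=(0,1,0,1,1,0),\qquad \zeta'=(0,0,0,1,0,1).
\]

In both cases we have $w,w'\in C$, $w+w'\in C_0$ and $\zeta\equiv\zeta'$ modulo $C$. Moreover, the support of $\zeta$ is disjoint from that of $w'$, and the support of $\zeta'$ is disjoint from that of $w$.

Consider the symbol algebras $D_i=(a,\,b^{w_i}(b')^{w'_i})$ of degree $p$ over $\Gm^2$. They define a $\PGL_p^l$-torsor whose class in $H^2_{\text{\'et}}(\Gm^2,\mu_p^l)$ is, up to a unit, $(a,b)\otimes w+(a,b')\otimes w'$. This class dies in $H^2_{\text{\'et}}(\Gm^2,\mu_p^l/C)$, so the torsor lifts to an $H/C$-torsor $P$. By the statements about supports, $\zeta$ is negligible for $P(b,b')$ if $b=1$ or $b'=1$.

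Put $D=(a,b_0)$. The adjoint torsor of $P(b_0,b_0)$ lifts to an $H/C_0$-torsor $P_0$ with trivial image in $H^1(k,\widetilde G)$, as follows.
\begin{itemize}
\item In the first case all three algebras are isomorphic to $D$, and we induce $P_0$ from the diagonal subgroup $\PGL_3\subset H/C_0$. This subgroup lies in $F_4$, and the corresponding Albert algebra is the first Tits construction $J(D,1)$, which is split \cite[\S39]{KMRT}.
\item In the second case the algebras are $D,D,D,D,M_2,M_2$. Let $n_D$ be the norm form of $D$. The pair $(n_D,n_D)$ is an $\SO_4\times\SO_4$-torsor with hyperbolic total form. Hence it lifts to the preimage of $\SO_4\times\SO_4$ in $\Spin_8$, and any lift gives the required $P_0$ by Lemma~\ref{lem:split}.
\end{itemize}
Two lifts of an adjoint torsor differ by a central twist. After twisting $P$ by a constant central torsor we may assume that $P(b_0,b_0)$ is induced by $P_0$. Proposition~\ref{prop:diagonal} shows that the image $\xi\in H^1(k,G)$ of $\lambda\cdot P_0$ is stably trivial.

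Let $\widetilde\xi\in H^1(k,\widetilde G)$ be the image of $\lambda\cdot P_0$. After twisting by $P_0$ the first factor of $H$ becomes $\SL_1(D)$, and $\widetilde\xi$ is the image of the class of $\lambda$ in $H^1(k,\SL_1(D))$. Since $(\lambda)\cup(a)\cup(b_0)\neq0$, Remark~\ref{rem:rost} gives $r(\widetilde\xi)\neq0$. So $\widetilde\xi$ is nontrivial, and $\xi$ is nontrivial by Lemma~\ref{lem:split}.

Finally, in Bourbaki's numbering the center of the simply connected group $E_7^{sc}$ is generated by $\alpha_2^\vee(-1)\alpha_5^\vee(-1)\alpha_7^\vee(-1)$. This element lies in the subsystem subgroup $\Spin_{12}$ and maps to $-1\in\SO_{12}$. We obtain a homomorphism $\HSpin_{12}\to E_7^{ad}$. The image of $\xi$ under it is stably trivial. It is nontrivial by Lemma~\ref{lem:split}, because the image of $\widetilde\xi$ in $H^1(k,E_7^{sc})$ has nonzero Rost invariant.
\end{proof}

\begin{thm}\label{thm:list}
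A split simple group $G$ over $k$ has a nontrivial stably trivial torsor over some extension of $k$ if and only if it is isomorphic to $\PGO^+_{2n}$ with $n\geqslant4$, to $\HSpin_{4n}$ with $n\geqslant3$, or to one of $E_6^{ad}$, $E_7^{ad}$, $E_8$.
\end{thm}
\begin{proof}
For $E_8$ such a torsor is given by Corollary~\ref{cor:family} and Lemma~\ref{lem:nontrivial} applied over $k(\sqrt{-1})$. For the other listed groups apply Propositions~\ref{prop:pfister} and~\ref{prop:small}.

Let $G$ be any other split simple group and let $\xi$ be a stably trivial torsor. We use Remark~\ref{rem:examples} in each of the following cases.
\begin{itemize}
\item If $G$ has type $A$ or $C$, the obstruction to lifting $\xi$ to the simply connected cover is a normalized invariant with values in the Brauer group. So $\xi$ comes from $\SL_N$ or $\mathrm{Sp}_N$ and is trivial.
\item If $G$ has type $B$ or $D$, then it is $\SO_N$ or $\Spin_N$, since $\HSpin_8\cong\SO_8$. The quadratic form of $\xi$ is Witt equivalent, hence isometric, to the split one. So $\xi$ is trivial by Lemma~\ref{lem:split}.
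\item If $G$ is simply connected of type $G_2$, $F_4$, $E_6$ or $E_7$, then $r(\xi)=0$. For these groups the Rost invariant has trivial kernel \cite{Ga1}.\qedhere
\end{itemize}
\end{proof}

\begin{cor}
A torsor under a split simple simply connected group is stably trivial if and only if its Rost invariant vanishes and twisting by it preserves the isometry class of the quadratic form of every orthogonal representation.
\end{cor}
\begin{proof}
The conditions are necessary by Remark~\ref{rem:examples}. They are sufficient for $E_8$ by Theorem~\ref{thm:e8}. For the other groups the proof of Theorem~\ref{thm:list} shows that they force the torsor to be trivial.
\end{proof}

\end{document}
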